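\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp out-degree deficits for subdigraphs of prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(\alpha,s)$ be the minimum out-degree that can be guaranteed in an $n$-vertex subdigraph of a digraph with $\lfloor\alpha n\rfloor$ vertices and minimum out-degree at least $s$. For fixed $\alpha>1$ the deficit $s/\alpha-d(\alpha,s)$ has order $\sqrt s$. Chen and Wang proved this for tournaments, and Hao, Liu and Xu proved the upper bound $2^{15}\sqrt s$ for all digraphs.

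We determine the deficit up to absolute constants for all $1<\alpha\le2$ and all $s$, both for digraphs and for tournaments. As $\alpha\to1$ we also find the two leading constants, which differ by a factor of $\sqrt2$. If every vertex of the host must have many out-neighbours in the chosen set, we determine the order of the deficit for all $\alpha>1$, and its leading constant at both ends of the range. We also replace $2^{15}$ by $9/4$, and show that for $\alpha\ge2$ the deficit lies between $(s/\alpha)^{1/3-o(1)}$ and $11\sqrt{s/\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

For a real $\alpha>1$ and an integer $s\ge1$, let $d(\alpha,s)$ be the largest integer $d$ with the following property. For all $n$, each digraph with $\lfloor\alpha n\rfloor$ vertices and minimum out-degree at least $s$ has an $n$-set $X$ in which every vertex has at least $d$ out-neighbours. Restricting the host to tournaments defines $d_T(\alpha,s)$. Requiring every vertex of the host to have $d$ out-neighbours in $X$ defines $d^*(\alpha,s)$. We study the deficits
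\[
\Delta_T=\frac s\alpha-d_T(\alpha,s),\qquad
\Delta=\frac s\alpha-d(\alpha,s),\qquad
\Delta^*=\frac s\alpha-d^*(\alpha,s),
\]
which satisfy $\Delta_T\le\Delta\le\Delta^*$.

Alon \cite{Alon} proved $\Delta=O(\sqrt{s\log s})$ for $\alpha=2$. He asked whether this deficit is bounded, and also posed the problem for arbitrary orders. Logarithmic lower bounds were found by Steiner \cite{Steiner} for $\alpha=2$ and by Chen \cite{Chen} for integer $\alpha$. Chen and Wang \cite{CW} then showed that $\Delta_T=\Theta_\alpha(\sqrt s)$ for each fixed $\alpha$, extending an upper bound of Alon, Bang-Jensen and Bessy \cite{ABB}. Most recently, Hao, Liu and Xu \cite{HLX} adapted a method of Matou\v sek \cite{Mat} to prove $\Delta^*\le2^{15}\sqrt s$. Thus all three deficits are $\Theta_\alpha(\sqrt s)$. These results leave the following open.

\begin{question}\label{q}
How do the deficits depend on $\alpha$ and $s$ jointly? Are they asymptotically the same for tournaments and for general digraphs?
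\end{question}

Throughout, logarithms are natural, and $c,C$ are positive absolute constants whose values may change. Put
\[
q=1-1/\alpha,\qquad r=\min\{q,1-q\},\qquad \mu=rs,\qquad \ell=\log(1/r).
\]
Let $\sigma=1$ if $\alpha\le2$ and $\sigma=-1$ otherwise. With $h(x)=(1+x)\log(1+x)-x$, define $\tau>0$ by
\[
\mu\,h(\sigma\tau/\mu)=\ell,
\]
except that $\tau=\mu$ when $\sigma=-1$ and $\mu\le\ell$. So $\tau$ is the deviation at which the Chernoff bound for a Poisson variable of mean $\mu$ equals $r$. Standard estimates for $h$ give $\tau\le\sqrt{2\mu\ell}+\ell$ and, with absolute implied constants,
\begin{equation}\label{eq:tau}
\tau\asymp
\begin{cases}
\sqrt{\mu\ell},&\mu\ge\ell,\\
\ell/\log(e\ell/\mu),&\mu<\ell,\ \alpha\le2,\\
\mu,&\mu<\ell,\ \alpha>2.
\end{cases}
\end{equation}

Our first result gives the order of the deficit whenever at least half of the vertices are kept.

\begin{theorem}\label{thm:order}
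For all $1<\alpha\le2$ and $s\ge1$, we have $c\tau-C\le\Delta_T\le\Delta\le C\tau$.
\end{theorem}

As $\alpha\to1$ we obtain the leading constants. They show that the second part of Question~\ref{q} has a negative answer.

\begin{theorem}\label{thm:sharp}
As $\alpha\to1$, uniformly in $s$,
\[
\Delta=\bigl(1+O(\log\ell/\ell)\bigr)\tau+O(1).
\]
Moreover, for every $\eps>0$ there is $\alpha_0>1$ such that, for each $\alpha\in(1,\alpha_0)$ and all large $s$,
\[
\left|\frac{\Delta}{\sqrt{qs\log(1/q)}}-\sqrt2\right|\le\eps
\qquad\text{and}\qquad
\left|\frac{\Delta_T}{\sqrt{qs\log(1/q)}}-1\right|\le\eps.
\]
\end{theorem}

For the quantity bounded by Hao, Liu and Xu, we cover the whole range of parameters.

\begin{theorem}\label{thm:star}
For all $\alpha>1$ and $s\ge1$,
\[
c\tau-C\le\Delta^*\le\min\Bigl\{C\tau,\ \tfrac94\sqrt s\Bigr\}.
\]
As $\alpha\to1$ or $\alpha\to\infty$, we have $\Delta^*=(1+O(\log\ell/\ell))\tau+O(1)$ uniformly in $s$.
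\end{theorem}

In Alon's original setting the proofs give explicit constants on both sides.

\begin{corollary}\label{cor}
For all large $s$, we have $\frac1{18}\sqrt s\le s/2-d(2,s)\le\frac94\sqrt s$.
\end{corollary}

For $\alpha\to\infty$ we do not determine the order of $\Delta$ or $\Delta_T$, and this part of Question~\ref{q} remains open. We do show that $\Delta$ grows polynomially in $s/\alpha$, however large $\alpha$ is.

\begin{theorem}\label{thm:large}
If $\alpha\ge2$ and $\mu=s/\alpha\ge2$, then
\[
c\max\Bigl\{\sqrt\mu/\alpha,\ (\mu/\log\mu)^{1/3}\Bigr\}-C\le\Delta\le11\sqrt\mu.
\]
\end{theorem}

The upper bound here comes from repeated halving, and with a larger constant it could also be deduced from \cite{HLX}.

Section~2 describes the ideas and their origins. Section~3 contains the proofs, with the lower bounds first.

\section{Overview of the proofs}

We write $N^+(v)$ for the out-neighbourhood of $v$ and $\delta^+$ for minimum out-degree. For $x\in\mathbb R^\Omega$, put $x(A)=\sum_{v\in A}x_v$ and $|x|=x(\Omega)$, and let $\fr(x)$ count the coordinates of $x$ in $(0,1)$. The norm $\|\cdot\|$ is Euclidean.

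\subsection{The lower bounds on the deficit}
In a digraph with random out-neighbourhoods, a union bound shows that every set of density $r$ has a vertex deviating by about $\tau$. For tournaments we follow Chen and Wang \cite{CW} in combining a random regular tournament with McKay's formula. Their count loses a factor exponential in the order of the host. We lose only a factor exponential in the size of the smaller side, which makes the bounds uniform in $\alpha$. For large $\alpha$ we blow up a Paley tournament with random part sizes. A good subdigraph must then meet almost all parts, and its part sizes cannot all be integers.

\subsection{The upper bounds on the deficit}
The main tool is a rounding lemma that attains the Chernoff bound with an essentially lossless exponent. We raise Raghavan's pessimistic estimators \cite{Rag} to a power slightly below $1$ and optimize a potential built from them. A trace argument shows that the optimum has few fractional coordinates. Related potential arguments appear in Bansal, Laddha and Vempala \cite{BLV} and Reis and Song \cite{RS}, and Bansal \cite{Ban} combined Chernoff-type concentration with iterated rounding.

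We repeat the lemma with growing exponential parameters. As in \cite{Mat,HLX}, later errors are paid for by a small change in the size of the set. For tournaments, the minimax theorem first reduces the problem to the behaviour of the regular case, where the variance is halved.

\section{Proofs of the theorems}

\subsection{The lower bound: random tournaments}

We begin with tournament hosts.

\begin{proposition}\label{prop:tour}
\begin{enumerate}
\item[(a)] Always $\Delta_T\ge-1$ and $\Delta_T\ge c\alpha^{-1}\sqrt{qs/\alpha}-C$. If $\alpha=2$ and $s$ is large, then $\Delta_T\ge\sqrt s/18$.
\item[(b)] If $\alpha\le2$, then $\Delta_T\ge c\tau-C$.
\item[(c)] For $\eps\in(0,1)$, if $q\le q_0(\eps)$ and $s\ge s_0(q,\eps)$, then $\Delta_T\ge(1-\eps)\sqrt{qs\ell}$.
\end{enumerate}
\end{proposition}

We quote two results. Let $\Phi$ be the standard normal distribution function, and let $H(x,p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$.

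\begin{theorem}[Zubkov and Serov \cite{ZS}]\label{thm:ZS}
Let $0\le t\le m$ be integers, $0<p<1$ and $u=mH(t/m,p)$. If $t\ge mp$, then $\Pr(\Bin(m,p)\ge t)\ge\Phi(-\sqrt{2u})$. If $t\le mp$, the same bound holds for $\Pr(\Bin(m,p)\le t)$.
\end{theorem}

Recall that $\Phi(-\sqrt{2u})\ge ce^{-u}/\sqrt{1+u}$.

\begin{theorem}[McKay \cite{McKay}]\label{thm:mckay}
For odd $m\to\infty$, the number of labelled regular tournaments on $m$ vertices is $(1+o(1))\bigl(2^{m+1}/(\pi m)\bigr)^{(m-1)/2}(m/e)^{1/2}$.
\end{theorem}

Put $\varphi(m)=m(2/(\pi m))^{m/2}$. By Theorem~\ref{thm:mckay}, a uniformly random tournament of odd order $m$ is regular with probability $\Theta(\varphi(m))$. We also use the fact that every value of $\Bin(m,1/2)$ has probability at most $\sqrt{2/(\pi m)}$.

\begin{lemma}\label{lem:score}
A uniformly random tournament on $m$ vertices has any given out-degree vector with probability at most $C\varphi(m)$.
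\end{lemma}

\begin{proof}
Fix vertices $u,v$. Condition on the arcs avoiding $u,v$, and on the number of out-neighbours that each other vertex has in $\{u,v\}$. The other out-degrees are now fixed. Those of $u,v$ have the form $(a+B,a+j-B)$, where $a,j$ are fixed and $B\sim\Bin(j,1/2)$. So if two entries of a vector differ by at least two, moving each one step towards the other does not decrease its probability. Hence for odd $m$ the regular vector is the most likely. For even $m$, expose the arcs at one vertex to get the bound $Cm^{-1/2}\varphi(m-1)\le C\varphi(m)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $M$ be odd. Let $T$ be a uniformly random tournament on $[M]$, and $R$ a uniformly random regular one. Partition $[M]$ into sets $S,U,W$ with $|S|=k$ and $|W|=w\ge1$. If an event $\mathcal E$ depends only on the arcs inside $S$ and between $S$ and $U$, then
\[
\Pr(R\in\mathcal E)\le C\Bigl(\frac M{M-k}\Bigr)^{\frac{M-k}2}\Bigl(\frac Mw\Bigr)^{\frac k2}\Pr(T\in\mathcal E)
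\le C\Bigl(\frac{eM}w\Bigr)^{\frac k2}\Pr(T\in\mathcal E).
\]
\end{lemma}

\begin{proof}
First expose the arcs of $T$ that determine $\mathcal E$. The arcs between $S$ and $W$ then give all vertices of $S$ out-degree $(M-1)/2$ with probability at most $(2/(\pi w))^{k/2}$. After that, regularity prescribes the out-degree vector of $T-S$, which occurs with probability at most $C\varphi(M-k)$. Divide by $\Pr(T\text{ is regular})\ge c\varphi(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tour}]
Let $n=\lceil(2s+2)/\alpha\rceil$ and $N=\lfloor\alpha n\rfloor$, and let $M\in\{N,N+1\}$ be odd. Deleting $M-N$ vertices from a regular tournament $R$ on $M$ vertices leaves minimum out-degree at least $s$. Also $(n-1)/2\le s/\alpha+1$. Therefore
\begin{equation}\label{eq:reduce}
\text{if }\ \delta^+(R[X])\le\tfrac{n-1}2-t\ \text{ for all $n$-sets $X$, then }\ \Delta_T\ge t-1.
\end{equation}
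Taking $t=0$ gives $\Delta_T\ge-1$. From now on $R$ is uniformly random.

\smallskip
(a) We may assume that $\alpha^{-1}\sqrt{qs/\alpha}$ is large. Then $M\le2\alpha n$ and $M-n\ge(\alpha-1)n/2$. For $t\ge0$, at most $\binom{\lfloor tn\rfloor+n}{n}\le(e(t+1))^n$ out-degree vectors on $n$ vertices have all entries at least $(n-1)/2-t$. Apply Lemma~\ref{lem:score}, and Lemma~\ref{lem:transfer} with $S=X$ and $U=\emptyset$. The probability that some $n$-set has $\delta^+(R[X])\ge(n-1)/2-t$ is at most
\[
C\binom Mn\Bigl(\frac M{M-n}\Bigr)^{M/2}(e(t+1))^n\varphi(n)\le\Bigl(\frac{C\alpha(t+1)}{\sqrt{qn}}\Bigr)^n.
\]
This is less than $1$ for $t+1=c\sqrt{qn}/\alpha$, and \eqref{eq:reduce} applies.

For $\alpha=2$ we have $n=s+1$ and $M=2n+1$. The left side is then $O(n)\bigl(8e(t+1)\sqrt{2/(\pi n)}\bigr)^n$. Since $8e\sqrt{2/\pi}<17.5$, we may take $t+1=\sqrt n/17.5$.

\smallskip
(b) and (c). Fix a small absolute constant $\eps_0>0$. For bounded $\ell$, part (b) follows from (a), so assume that $\ell$ is large.

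\emph{Case 1: $\mu\ge\eps_0\ell$.} Put $k=M-n=2\mu+O(1)$. For an integer $t$, let $\gamma=\Pr(\Bin(k,1/2)\ge t)$. Given a $k$-set $S$, split its complement into $U$ and $W$ with $|U|=\lfloor n/2\rfloor$. By Lemma~\ref{lem:transfer}, the probability that no vertex of $U$ has at least $t$ out-neighbours in $S$ is at most $C^ke^{-c\gamma k/q}$. There are at most $(C/q)^k$ sets $S$.

So if $\gamma\ge Cq\ell$, then for some $R$ every $n$-set $X$ contains a vertex with at most $(M-1)/2-t$ out-neighbours in $X$. By \eqref{eq:reduce}, this gives $\Delta_T\ge t-k/2-1$.

For (b), take $t=\lfloor k/2+\frac14\min\{k,\sqrt{k\ell}\}\rfloor$. Then $kH(t/k,1/2)\le4(t-k/2)^2/k\le\ell/4$, so Theorem~\ref{thm:ZS} gives $\gamma\ge Cq\ell$. Also $\min\{k,\sqrt{k\ell}\}\ge c\tau$, as required.

For (c), take $t=\lfloor k/2+(1-\eps/2)\sqrt{k\ell/2}\rfloor$. As $s\to\infty$, the central limit theorem gives $\gamma\to\Phi(-(1-\eps/2)\sqrt{2\ell})$. This exceeds $Cq\ell$ when $q$ is small.

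\emph{Case 2: $\mu<\eps_0\ell$.} We may assume that $\tau$ is large. By \eqref{eq:tau}, $\log(\ell/\mu)\le\ell/10$, and so $s\ge q^{-9/10}$. Put $t=\lfloor c_0\tau\rfloor$, where $c_0$ is a small absolute constant chosen before $\eps_0$. Then $2\mu\le t\le\ell$.

Redefine $n=\lceil s/\sqrt q\rceil$, $N=\lfloor\alpha n\rfloor$ and $k=N-n$. We have $k=\Theta(s\sqrt q)$, so $4t\le k\le s/2$. Split $N$ vertices into sets $L$ and $K$, where $|L|\in\{s,s+1\}$ is odd. Put a regular tournament on $L$ and a tournament of minimum out-degree at least $s$ on $K$. Independently, give each $v\in L$ a uniformly random set of $a=s-(|L|-1)/2\ge s/2$ out-neighbours in $K$. Orient all remaining pairs from $K$ to $L$. Every vertex of $L$ has out-degree exactly $s$.

We claim that, with positive probability, for every $k$-set $S$ some $v\in L\setminus S$ has at least $t$ out-neighbours in $S$. Suppose first that $|S\cap L|\ge k/2$. By regularity, exactly half of the arcs between $L\setminus S$ and $S\cap L$ point into $S$, so some $v$ has $k/4\ge t$ such out-neighbours.

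Otherwise, draw the out-neighbours of $v$ in $K$ one at a time. Until $t$ of them lie in $S$, each does so with conditional probability at least $k/(4N)\ge cq$. So $v$ succeeds with probability at least
\[
\Pr(\Bin(a,cq)\ge t)\ge(c\mu/t)^te^{-\mu}\ge e^{-t\log(C\ell/\mu)}\ge q^{1/4},
\]
by \eqref{eq:tau} and the choice of $c_0$. All of $L\setminus S$ fails with probability at most $e^{-q^{1/4}s/2}$, while $\binom Nk\le e^{C\ell s\sqrt q}$. This proves the claim. Hence $d_T(\alpha,s)\le s-t$, and $\Delta_T\ge t-\mu\ge t/2$.
\end{proof}

\subsection{The lower bound: two digraph constructions}

The first construction gives the leading constants.

\begin{proposition}\label{prop:random}
If $\ell$ is sufficiently large, then $\Delta^*\ge(1-2\log\ell/\ell)\tau-3$. If also $\alpha\le2$, the same bound holds for $\Delta$.
\end{proposition}

\begin{proof}
As $\Delta\ge-1$, we may assume $\tau>2$. We first check that $\tau^2\le s$. If $\sigma=-1$, this follows from $\tau^2\le2\mu\ell$. If $\sigma=1$, then $\ell\ge\tau(\log(\tau/\mu)-1)$ gives $s\ge e^{\ell/2-1}$, and we use $\tau\le\sqrt{2\mu\ell}+\ell$.

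Put $\tau'=(1-2\log\ell/\ell)\tau\ge1$. Among the integers between $\mu$ and $\mu+\sigma\tau'$, let $t$ be the closest to the latter. Then $0\le t\le s$. Using $\log(1+x)\le x$ and the convexity of $h$, we get
\[
sH(t/s,r)\le\mu h(t/\mu-1)+\frac{(t-\mu)^2}{s-\mu}\le\ell-2\log\ell+2.
\]
By Theorem~\ref{thm:ZS}, $\gamma:=\Pr\bigl(\sigma(\Bin(s,r)-t)\ge0\bigr)\ge cr\ell^{3/2}\ge10r\ell$.

Let $n\to\infty$ and $N=\lfloor\alpha n\rfloor$. Each of $N$ vertices independently chooses a uniformly random set of $s$ out-neighbours. For an $n$-set $X$, let $S$ be its complement if $\sigma=1$, and let $S=X$ otherwise. Thus $|S|=(r+o(1))N$.

Call $v\notin S$ bad if $\sigma(|N^+(v)\cap S|-t)\ge0$. These events are independent and have probability $\gamma+o(1)$. So there is no bad vertex with probability at most $e^{-4r\ell N}$. There are at most $e^{2r\ell N}$ choices of $X$, so in some digraph every $X$ has a bad vertex. That vertex has at most $s/\alpha-|t-\mu|$ out-neighbours in $X$, and it lies in $X$ when $\sigma=1$. Finally, $|t-\mu|\ge\tau'-1$.
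\end{proof}

The second construction does not deteriorate as $\alpha$ grows.

\begin{proposition}\label{prop:paley}
If $\alpha$ and $\mu=s/\alpha$ are sufficiently large, then $\Delta\ge c(\mu/\log\mu)^{1/3}$.
\end{proposition}

\begin{proof}
Let $k=\Theta((\mu/\log\mu)^{2/3})$ be an odd power of $3$, and let $P$ be the adjacency matrix of the Paley tournament on $k$ vertices. It is regular, and
\[
P+P^{\mathsf T}=J-I,\qquad P^{\mathsf T}P=\tfrac{k+1}4I+\tfrac{k-3}4J,
\]
where $J$ is the all-ones matrix. Put $s'=s+\lceil\alpha\rceil$ and $\mu'=s'/\alpha$. Define $\rho=\Theta(\sqrt k\log k)$ by $\rho(k-1)/2=\mu'-2\sqrt{k\log k}$. Let $t=\delta\sqrt k$ for a small absolute constant $\delta$. No constant $C$ below depends on $\delta$.

Independently for $j\in[k]$, choose $U_j$ uniformly from $[-\frac12,\frac12]$. Round $\alpha(\rho+U_j)$ randomly to an adjacent integer $b_j$, preserving its expectation, and put $\beta=b/\alpha$. Then $|\beta_j-\rho|\le1$. By Hoeffding's inequality, with probability $1-o(1)$ we have
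\[
\phi_j:=\frac{\mu'-(P\beta)_j}{\beta_j}\in\Bigl[0,\frac C{\sqrt{\log k}}\Bigr]\qquad\text{for all }j.
\]
Suppose that this holds. Replace vertex $j$ by $V_j=\mathbb Z/b_j\mathbb Z$, with arcs from each $u$ to $u+1,\dots,u+a_j$, where $a_j=\phi_jb_j=s'-(Pb)_j$. Add all arcs from $V_i$ to $V_j$ when $P_{ij}=1$. Every out-degree is $s'$. Let $n=\lfloor|\beta|\rfloor$. Deleting at most $\lceil\alpha\rceil$ vertices leaves $\lfloor\alpha n\rfloor$ vertices and minimum out-degree at least $s$. It therefore suffices to choose $b$ so that no $n$-set induces minimum out-degree at least $\mu'-t$.

Suppose that $X$ does. Put $x_j=|X\cap V_j|$ and $y=x-\beta$, so that $-1<\sum_jy_j\le0$. If $X\cap V_j$ is non-empty and induces minimum out-degree $d$, then $d\le\phi_jx_j$. Indeed, as in \cite[Corollary~3.1]{HLX}, the cyclic distances from its elements to their $d$th successors are at most $a_j$ and sum to $db_j$. Hence
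\[
w_j:=(Px)_j+\phi_jx_j-\mu'=(Py)_j+\phi_jy_j\ge-t\qquad\text{whenever }x_j>0.
\]
The sum $\sum_jx_jw_j$ equals $\frac12|x|^2-\sum_j(\frac12-\phi_j)x_j^2-\mu'|x|$, and this expression vanishes at $x=\beta$. Expanding around $\beta$ gives
\[
\sum_jx_jw_j\le C\mu-\sum_j(1-2\phi_j)\beta_jy_j-\tfrac14\|y\|^2.
\]
The vector with entries $(1-2\phi_j)\beta_j=\beta_j+2(P\beta)_j-2\mu'$ is within distance $Ck$ of a constant vector with entries $O(\rho)$. So the right side is at most $Ck^2-\frac18\|y\|^2$. Since $t\mu=\Theta(\delta k^2\log k)$ and $k$ is large,
\begin{equation}\label{eq:quad}
\sum_jx_j(w_j+t)+\tfrac18\|y\|^2\le Ct\mu,
\end{equation}
and every term on the left is nonnegative.

Let $E=\{j:x_j<\rho/2\}$. By \eqref{eq:quad}, $|E|\le Ct\mu/\rho^2\le Ck/\log k$ and $\sum_{j\notin E}|w_j|\le Ctk$. Also $|w_j|\le C\mu$ for every $j$. Thus the vector $z=(\lfloor w_j/t\rfloor)_j$ belongs to a set of at most $e^{Ck}$ vectors that does not depend on $b$. Using \eqref{eq:quad} again,
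\[
\|Py-tz\|\le t\sqrt k+\|y\|\max_j\phi_j\le C\sqrt\delta\,k.
\]
As $\|P^{-1}\|\le2/\sqrt k$, the vector $\beta+tP^{-1}z$ is within distance $C\sqrt{\delta k}$ of the integer vector $x$. So at least half of its coordinates are within $C\sqrt\delta$ of an integer. For fixed $z$, this has probability at most $2^k\bigl(C(\sqrt\delta+1/\alpha)\bigr)^{k/2}$. If $\delta$ is small and $\alpha$ is large, the sum over all $z$ is less than $1/2$. Hence a suitable $b$ exists, and $\Delta\ge t-2$.
\end{proof}

\subsection{The upper bound: a rounding theorem}

The bounds for general digraphs follow from a statement about set systems.

\begin{proposition}\label{prop:sets}
Let $A_1,\dots,A_N$ be $s$-element subsets of an $N$-element set. For every $\alpha>1$ there is a set $Z$ with $|Z|\ge qN$ such that, for all $i$,
\[
|Z\cap A_i|\le qs+\min\Bigl\{\tfrac94\sqrt s,\ \Bigl(1+\frac{C\log(2+\ell)}\ell\Bigr)\tau\Bigr\}.
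\]
\end{proposition}

Write $\nu(\lambda)=\lambda e^{1-\lambda}$. The next lemma is the basic step.

\begin{lemma}\label{lem:partial}
Let $a_1,\dots,a_m\in\mathbb R^\Omega$ have no common zero coordinate, and put
\[
F_i(x)=\sum_{v\in\Omega}\log(1-x_v+x_ve^{a_{iv}}).
\]
Let $Y\subseteq\mathbb R^\Omega$ be a subspace of codimension at most $k$, and let $\lambda>1$ and $\kappa>0$. For every $x\in[0,1]^\Omega$ there is $x'\in[0,1]^\Omega\cap(x+Y)$ such that $F_i(x')\le F_i(x)+\lambda$ for all $i$, and
\[
|x'|-\kappa\fr(x')\ge|x|-\kappa\bigl(m\nu(\lambda)+k\lambda\bigr).
\]
\end{lemma}

\begin{proof}
Put $\beta=1-1/\lambda$ and $w_i(y)=\exp\bigl(\beta(F_i(y)-F_i(x)-\lambda)\bigr)$. Let $x'$ maximize
\[
G(y)=|y|-\kappa\lambda\sum_iw_i(y)
\]
over the compact set of $y\in[0,1]^\Omega\cap(x+Y)$ with $w_i(y)\le1$ for all $i$. This set contains $x$, and $G(x)=|x|-\kappa m\nu(\lambda)$. Let $W=\{v:0<x'_v<1\}$ and $I=\{i:w_i(x')=1\}$. It suffices to prove $|W|\le\lambda(|I|+k)$, since then
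\[
|x'|-\kappa|W|\ge G(x')-\kappa k\lambda\ge G(x)-\kappa k\lambda.
\]

Suppose that $|W|>\lambda(|I|+k)$. Let $b_i\in\mathbb R^W$ be the gradient of $F_i$ at $x'$ in the coordinates $W$. The Hessian of $F_i$ in these coordinates is diagonal, with entries $-b_{iv}^2$. Put $Q=\sum_iw_i(x')b_ib_i^{\mathsf T}$, and let $D$ be the diagonal part of $Q$, which is positive definite by hypothesis. The Hessian of $G$ is $\kappa\lambda\beta(D-\beta Q)$.

The positive semidefinite matrix $D^{-1/2}QD^{-1/2}$ has trace $|W|$, so at most $\beta|W|$ of its eigenvalues are $1/\beta$ or more. Hence $D-\beta Q$ is positive definite on a subspace of dimension at least $|W|/\lambda>|I|+k$. This subspace contains a non-zero $z\in Y$ with $\langle b_i,z\rangle=0$ for all $i\in I$.

Each $F_i$ is concave, so $x'+uz$ is feasible for all small $|u|$. But $G(x'+uz)$ has positive second derivative at $u=0$. This contradicts the choice of $x'$.
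\end{proof}

For $\theta>0$, the function $g_\theta(x)=\theta^{-1}\log(1-x+xe^\theta)$ is an increasing bijection of $[0,1]$. Concavity and Hoeffding's lemma give
\begin{equation}\label{eq:g}
x\le g_\theta(x)\le x+\theta/8.
\end{equation}

\begin{lemma}\label{lem:full}
Let $A_1,\dots,A_m\subseteq\Omega$. For $j\ge0$, let $\theta_j>0$ and $\lambda_j>1$, with $\lambda_j\to\infty$. Put $\eta=\sum_{j\ge0}\min\{1,\theta_{j+1}/8\}\nu(\lambda_j)$. For every $x\in[0,1]^\Omega$ there is $Z\subseteq\Omega$ with $|Z|\ge|x|-\eta m$ and
\[
|Z\cap A_i|\le\sum_{v\in A_i}g_{\theta_0}(x_v)+\sum_{j\ge0}\frac{\lambda_j}{\theta_j}\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Elements lying in no $A_i$ can be put into $Z$, so assume that there are none. Start with $x^{(0)}=x$. Given $x^{(j)}$, apply Lemma~\ref{lem:partial} with $a_i=\theta_j\one_{A_i}$, $Y=\mathbb R^\Omega$, $\lambda=\lambda_j$ and $\kappa=\kappa_j:=\min\{1,\theta_{j+1}/8\}$, obtaining $x'$. Define $x^{(j+1)}$ by
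\[
g_{\theta_{j+1}}(x^{(j+1)}_v)=g_{\theta_j}(x'_v).
\]
This last change fixes the integral coordinates and, by \eqref{eq:g}, lowers each other coordinate by at most $\kappa_j$. Hence $|x^{(j+1)}|\ge|x^{(j)}|-\kappa_jm\nu(\lambda_j)$. The quantity $\sum_{v\in A_i}g_{\theta_j}(x^{(j)}_v)$ grows by at most $\lambda_j/\theta_j$ from step $j$ to step $j+1$.

Now stop at step $J$, use $\kappa=1$ in that step, and put $Z_J=\{v:x'_v=1\}$. This set satisfies the intersection bounds, and $|Z_J|\ge|x|-\eta m-m\nu(\lambda_J)$. Some set occurs as $Z_J$ for infinitely many $J$, and we take it as $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
We prove the two bounds separately, each time applying Lemma~\ref{lem:full} to the constant vector with entries $q+\eta$. This gives $|Z|\ge qN$.

For the first bound, put $\lambda_j=7(j+1)$, $\nu_j=\nu(\lambda_j)$, $\nu_{-1}=1$ and $\theta_j=\sqrt{8\lambda_j/(s\nu_{j-1})}$. Then
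\[
s\eta+\frac{s\theta_0}8+\sum_{j\ge0}\frac{\lambda_j}{\theta_j}
\le\sqrt{\frac s2}\,\sum_{j\ge0}\sqrt{\lambda_j\nu_{j-1}}
=\sqrt{\frac s2}\Bigl(\sqrt7+7\sum_{j\ge1}\sqrt{j(j+1)}\,e^{(1-7j)/2}\Bigr).
\]
The last bracket is less than $3.17$, so the total is less than $\frac94\sqrt s$. If $q+\eta\le1$, the bound follows from \eqref{eq:g}. Otherwise $qs+\frac94\sqrt s>s$, and the whole ground set works.

For the second bound, the whole ground set works if $\sigma=-1$ and $\tau=\mu$. Otherwise put $\theta=|\log(1+\sigma\tau/\mu)|$. The definition of $\tau$ gives
\[
(\sigma\tau+\ell)/\theta=\sigma\mu+\tau,\qquad \ell\le\theta\tau.
\]
Take $K=2+\ell$, $\theta_j=K^j\theta$ and $\lambda_j=\ell+10(j+1)\log K$. Since $\lambda_j\le10(j+1)K$ and $K>2.6$,
\[
\eta\le10er\min\{1,\theta\}\sum_{i\ge1}iK^{1-9i}\le\frac{r\min\{1,\theta\}}K,
\qquad
\sum_{j\ge0}\frac{\lambda_j}{\theta_j}\le\frac{\ell+C\log K}\theta.
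\]
In particular, $q+\eta\le1$. If $\sigma=1$, the inequality $g_\theta(x)\le x(e^\theta-1)/\theta$ gives $sg_\theta(q+\eta)\le(1+\eta/r)\tau/\theta$. If $\sigma=-1$, the inequality $g_\theta(x)\le1-(1-x)(1-e^{-\theta})/\theta$ gives $sg_\theta(q+\eta)\le s-(1-\eta/r)\tau/\theta$. In both cases,
\[
|Z\cap A_i|\le qs+\tau+\frac{\eta\tau}{r\theta}+\frac{C\log K}\theta
\le qs+\tau+\frac\tau K+\frac{C\tau\log K}\ell.\qedhere
\]
\end{proof}

\subsection{The upper bound: tournaments}

It remains to gain the factor $\sqrt2$.

\begin{proposition}\label{prop:tourupper}
For $\eps\in(0,1)$, if $q\le q_0(\eps)$ and $s\ge s_0(q,\eps)$, then $\Delta_T\le(1+3\eps)\sqrt{qs\ell}$.
\end{proposition}

\begin{proof}
Let $T$ be a tournament on a set $V$ of $N=\lfloor\alpha n\rfloor$ vertices, with out-degrees $d_v\ge s$. Put $t=\sqrt{qs\ell}$, $\rho=s/N<1/2$ and $K=\lceil q^2N\rceil$. Asymptotic notation refers to $s\to\infty$ with $q$ and $\eps$ fixed, uniformly in $T$ and $v$.

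Let $A$ be the adjacency matrix of $T$, and let $\mathcal P=\{w\in[0,1]^V:|w|=K\}$. As $A-A^{\mathsf T}$ is skew-symmetric, the minimax theorem gives $w\in\mathcal P$ with $y^{\mathsf T}(A-A^{\mathsf T})w\ge0$ for all $y\in\mathcal P$. So the set $E$ of negative coordinates of $(A-A^{\mathsf T})w$ has size less than $K$. Every $v\notin E$ satisfies $w(N^+(v))\ge(K-1)/2$. Define
\[
x_v=q+\frac ts\Bigl(1+\eps-\frac{Nw_v}K\Bigr)=q+o(1).
\]
Then $|x|=qN+\eps tN/s$. Since $1/(2\rho)\ge\sqrt{2(1-\rho)}$ for $\rho\le1/2$,
\begin{equation}\label{eq:x}
x(N^+(v))\le qd_v+(1+\eps)t+o(d_v-s)-\one_{v\notin E}\,(1-o(1))\sqrt{2(1-\rho)}\,t.
\end{equation}

Apply Lemma~\ref{lem:partial} with $\lambda=(1+\eps)\ell$, $\kappa=1$ and
\[
a_v=\theta(\one_{N^+(v)}-\rho\one),\qquad\theta=\sqrt{\frac{2\ell}{qs(1-\rho)}}=o(1).
\]
Let $Y$ consist of the vectors summing to zero on $V$ and on each $N^+(v)$ with $v\in E$. We obtain $x'$ with $|x'|=|x|$ and, for small $q$,
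\[
\fr(x')\le N\nu(\lambda)+K\lambda\le q^{1+\eps/2}N.
\]
By concavity of the logarithm, $F_v(x')\ge\langle a_v,x'\rangle$. Also
\[
F_v(x)\le\langle a_v,x\rangle+(q/2+o(1))\|a_v\|^2,\qquad
\|a_v\|^2\le\theta^2\bigl(s(1-\rho)+d_v-s\bigr).
\]
As $|x'|=|x|$, it follows that
\[
x'(N^+(v))-x(N^+(v))=\frac{\langle a_v,x'-x\rangle}\theta\le\bigl(1+\eps/2+o(1)\bigr)\sqrt{2(1-\rho)}\,t+o(d_v-s).
\]
For $v\in E$ the left side is zero. Together with \eqref{eq:x}, this gives
\[
x'(N^+(v))\le qd_v+(1+2\eps)t+o(d_v-s)\qquad\text{for all }v.
\]

Finally, put $\lambda_j=(j+2)\ell$ and $\theta_j=6\cdot2^j\ell/(\eps t)$, so that $\sum_j\lambda_j/\theta_j=\eps t$. Apply Lemma~\ref{lem:full} to the out-neighbourhoods and the vector $(g_{\theta_0}^{-1}(x'_v))_v$. By \eqref{eq:g}, for small $q$ the resulting set $Z$ satisfies
\[
|x'|-|Z|\le\theta_0\bigl(\fr(x')/8+C\ell q^2N\bigr)\le\theta_0q^{1+\eps/2}N=\frac{6q^{\eps/2}}\eps\cdot\frac{tN}s\le\frac{\eps tN}s.
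\]
Thus $|Z|\ge qN$, and $V\setminus Z$ extends to an $n$-set. In it, every vertex $v$ has at least
\[
(1-q)d_v-(1+3\eps)t-o(d_v-s)\ge s/\alpha-(1+3\eps)t
\]
out-neighbours.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:order}, \ref{thm:sharp} and~\ref{thm:star}, and of Corollary~\ref{cor}]
In a digraph on $\lfloor\alpha n\rfloor$ vertices, choose $s$ out-neighbours of each vertex and apply Proposition~\ref{prop:sets}. The complement of $Z$ has at most $n$ vertices, so it extends to an $n$-set. Hence
\[
\Delta^*\le\min\Bigl\{\tfrac94\sqrt s,\ \bigl(1+C\log(2+\ell)/\ell\bigr)\tau\Bigr\}.
\]
Theorem~\ref{thm:order} and Corollary~\ref{cor} now follow from Proposition~\ref{prop:tour}. The lower bounds in Theorem~\ref{thm:star} come from Proposition~\ref{prop:random} when $\ell$ is large, and from Proposition~\ref{prop:tour}(a) when $\ell$ is bounded.

Proposition~\ref{prop:random} also gives the claims about $\Delta$ in Theorem~\ref{thm:sharp}, because $\tau\sim\sqrt{2qs\ell}$ for fixed $\alpha\le2$ and $s\to\infty$. The claim about $\Delta_T$ is Proposition~\ref{prop:tour}(c) together with Proposition~\ref{prop:tourupper}.
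\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The lower bound follows from Propositions~\ref{prop:tour}(a) and~\ref{prop:paley}. For the upper bound, take orders $\lfloor\alpha n\rfloor=N_0>N_1>\dots>N_J=n$, where $N_0\le2N_1$ and $N_j=2^{J-j}n$ for $j\ge1$. Put $s_0=s$ and
\[
s_{j+1}=\max\Bigl\{0,\ \bigl\lceil s_jN_{j+1}/N_j-\tfrac94\sqrt{s_j}\bigr\rceil\Bigr\}.
\]
Repeated use of Proposition~\ref{prop:sets} gives nested subdigraphs of order $N_j$ and minimum out-degree at least $s_j$. With $\rho=s/N_0$, induction gives $s_j\le\rho N_j$. Hence
\[
\frac{s_J}n\ge\rho-\frac94\sum_{j=1}^J\sqrt{\frac{2\rho}{N_j}}\ge\rho-11\sqrt{\frac\rho n}.
\]
Since $\rho n\ge\mu$ and $\max\{0,x-11\sqrt x\}$ is nondecreasing, we conclude that $s_J\ge\mu-11\sqrt\mu$.
\end{proof}

\end{document}
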